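\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}

\title{Prescribed perfect pairs in 1-factorizations\\ of regular high-degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two perfect matchings form a \emph{perfect pair} if their union is a Hamilton cycle. A Hamilton decomposition of a graph of even order is a $1$-factorization whose factors are grouped into perfect pairs, while a conjecture of Kotzig from 1963 asks for a $1$-factorization of the complete graph in which every pair is perfect. We show that in a regular graph of high degree one may prescribe any sufficiently sparse set of perfect pairs. There is a constant $c>0$ such that, if $n$ is large and even, $G$ is a $d$-regular graph on $n$ vertices with $d\ge(1/2+n^{-c})n$, and $P$ is any $n^c$-degenerate graph on $\{1,\dots,d\}$, then $G$ has a $1$-factorization $F_1,\dots,F_d$ in which $F_i\cup F_j$ is a Hamilton cycle for every edge $ij$ of $P$. Moreover, there are $\left((1+o(1))d/e^2\right)^{dn/2}$ such $1$-factorizations. This is a common generalization of the counting theorem of Ferber, Jain and Sudakov and, for even $n$, of the Hamilton decomposition theorem of K\"uhn and Osthus for such graphs. In particular, $n^c$ of the factors can be made to form a Hamilton cycle with every other factor.
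\end{abstract}

\section{Introduction}

A $1$-factorization of a $d$-regular graph $G$ is a partition of its edges into $d$ perfect matchings, called its factors. The union of two factors is a collection of even cycles covering all the vertices. When there is just one cycle, the two factors are said to form a \emph{perfect pair}. Several classical problems ask which pairs can be made perfect at the same time. To treat them together, given a graph $P$ on $[d]$, we call a $1$-factorization \emph{$P$-perfect} if its factors can be labelled $F_1,\dots,F_d$ so that $F_i\cup F_j$ is a Hamilton cycle for all $ij\in E(P)$.

When $P$ is empty, this is an ordinary $1$-factorization. Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} proved that one exists whenever the number of vertices $n$ is large and even and $d\ge 2\lceil n/4\rceil-1$. Slightly above this degree, Ferber, Jain and Sudakov determined how many there are.

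\begin{theorem}[\cite{FJS}]\label{thm:FJS}
There is a constant $C_0>0$ such that, if $n$ is a sufficiently large even integer and $d\ge(1/2+n^{-1/C_0})n$, then each $d$-regular $n$-vertex graph has at least $\left((1-n^{-1/C_0})d/e^2\right)^{dn/2}$ $1$-factorizations.
\end{theorem}

When $P$ is a perfect matching, a $P$-perfect $1$-factorization is a Hamilton decomposition. K\"uhn and Osthus \cite{KO1,KO2}, building on their solution of Kelly's conjecture, showed that these exist for all even $d\ge(1/2+\eps)n$, and the exact threshold was then found in \cite{CKLOT}. Glebov, Luria and Sudakov \cite{GLS} showed that for even $d\ge(1/2+\eps)n$ there are $d^{(1+o(1))dn/2}$ of them.

Much less is known once a factor has to lie in several perfect pairs, because a change which merges two cycles in one pair tends to split a cycle in another. At the far end is the conjecture of Kotzig \cite{Kotzig} that $K_n$ has a \emph{perfect} $1$-factorization (the case in which $P$ is complete) for every even $n\ge4$. It is known when $n-1$ or $n/2$ is prime and for some sporadic orders; see the survey \cite{Rosa}. Kr\'alovi\v c and Kr\'alovi\v c \cite{KK} handled $K_n$ when $P$ is a spanning star, and Cheng and Sgueglia \cite{CS} recently handled $K_n$ when $P$ is a clique on $(1-o(1))n$ vertices. These results rest on explicit constructions in the complete graph. In random graphs, Glock and Sgueglia \cite{GS} and Glock, Lichev and Sgueglia \cite{GLiS} found any fixed number of pairwise perfect matchings, without decomposing the graph.

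Our main result gives an exact decomposition of an arbitrary regular graph of high degree, for an arbitrary sparse $P$, together with an optimal count. Recall that a graph is \emph{$D$-degenerate} if its vertices can be ordered so that each has at most $D$ earlier neighbours.

\begin{theorem}\label{main}
There is a constant $C>0$ such that the following holds for every sufficiently large even $n$. Let $G$ be a $d$-regular graph on $n$ vertices with $d\ge(1/2+n^{-1/C})n$, and let $P$ be an $n^{1/C}$-degenerate graph on $[d]$. Then $G$ has at least
\[
\left(\left(1-n^{-1/C}\right)\frac{d}{e^2}\right)^{dn/2}
\]
distinct $P$-perfect $1$-factorizations.
\end{theorem}

The total number of $1$-factorizations of $G$ is at most $\left((1+o(1))d/e^2\right)^{dn/2}$ (see \eqref{eq:upper} below), so the count is asymptotically tight. Taking $P$ to be a perfect matching, a complete split graph, or a disjoint union of cliques gives the following.

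\begin{corollary}\label{cor}
Let $G$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If $d$ is even, then $G$ has $\left((1+o(1))d/e^2\right)^{dn/2}$ Hamilton decompositions.
\item $G$ has a $1$-factorization in which each of $\lfloor n^{1/C}\rfloor$ factors forms a Hamilton cycle with every other factor.
\item If $d=d_1+\dots+d_t$ with $1\le d_i\le n^{1/C}$, then $G$ decomposes into regular spanning subgraphs of degrees $d_1,\dots,d_t$, each of which has a perfect $1$-factorization.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem}
Unlike for Hamilton decompositions, the condition $d\ge n/2$ is not enough. It is well known that if $4\mid n$, then $K_{n/2,n/2}$ does not contain three pairwise perfect matchings: they would give three odd permutations whose product is the identity. We also stress that Theorem~\ref{main} does not allow $P$ to be complete, and so it does not settle Kotzig's conjecture.
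\end{remark}

\noindent\textbf{Proof outline:} Our main tool (Proposition~\ref{prop:switch}) takes a family of perfect matchings and a small set $W$, and builds a matching outside $W$ which contains many switchable $4$-cycles. Essentially however $W$ is matched later, the switches can be set so as to produce a Hamilton cycle with every member of the family. This works because each switch affects the cycles formed with only one member. We use the tool to prepare a small set of factors, each of which is left open on a small set of vertices.

Next, we apply Theorem~\ref{thm:FJS} to almost all of the remaining graph. We go through the factors one at a time, altering each so that it is perfect with its earlier neighbours in $P$. A counting argument shows that for most $1$-factorizations few alterations are needed. Finally, we decompose the unused edges into perfect matchings of the open sets and set the switches. The plan of preparing switches before the leftover is known follows the robust decomposition method of \cite{KO1}, and finishing inside regular bipartite graphs follows \cite{PR,FJS}.

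\section{Auxiliary results}

Throughout, $n$ is a sufficiently large even integer and all graphs are on the same set $V$ of $n$ vertices. If $F$ is a perfect matching, $F(v)$ is the vertex matched to $v$. The union of two matchings is a multigraph, so a common edge counts as a cycle.

\subsection{Probabilistic and counting tools}

Besides Chernoff's inequality, we need a standard consequence of Azuma's inequality (see \cite{McD}).

\begin{lemma}\label{lem:azuma}
Fix a partition of $V$, and split each of its classes independently and uniformly at random into parts of prescribed sizes. If a function $f$ of the outcome changes by at most $c$ when two vertices are exchanged, then $\Pr[|f-\mathbb Ef|\ge t]\le 2\exp(-t^2/2c^2n)$.
\end{lemma}

Write $g(r)=(r!)^{1/r}$. This function is increasing, and $r/e\le g(r)\le (r/e)(e\sqrt r)^{1/r}$. By the Kahn--Lov\'asz theorem (see \cite{AF}), a graph with $2m$ vertices and maximum degree at most $r$ has at most $g(r)^m$ perfect matchings. Hence the number of ordered $1$-factorizations of a $d$-regular graph is at most
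\begin{equation}\label{eq:upper}
\prod_{r=1}^d g(r)^{n/2}=\left(d/e^2\right)^{dn/2}e^{O(n\log^2n)}.
\end{equation}

\begin{lemma}\label{lem:cycles}
Let $r,s\ge n^{0.9}$, and fix at most $n$ perfect matchings on $V$. An $r$-regular graph has at most $e^{-s}g(r)^{n/2}$ perfect matchings which form at least $s$ cycles with one of them.
\end{lemma}

\begin{proof}
Suppose $M\cup F$ has at least $s$ cycles. Delete one edge of $M$ from each of $s$ of them. Given $F$, we can recover $M$ from what is left by closing up the paths. So the number of choices for $M$, divided by $g(r)^{n/2}$, is at most
\[
n\binom n{2s}g(r)^{-s}\le n\left(\frac{en}{2s}\right)^{2s}\left(\frac er\right)^s\le n\left(e^3n^{-0.7}\right)^s\le e^{-s}.\qedhere
\]
\end{proof}

\subsection{Mixing graphs and regular subgraphs}

\begin{definition}
A graph $R$ is \emph{$\beta$-mixing} if, for every permutation $\pi$ of $V$ and all $x,y\in V$ (possibly equal), there are at least $\beta n^3$ triples $(a_1,a_2,a_3)\in V^3$ with
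\[
xa_1,\quad \pi(a_1)a_2,\quad \pi(a_2)a_3,\quad \pi(a_3)y\ \in E(R).
\]
\end{definition}

A $\beta$-mixing graph has minimum degree at least $\beta n$. Choosing $a_1,a_2,a_3$ in turn shows that a graph of minimum degree at least $(1/2+\eps)n$ is $\eps/2$-mixing. Such a graph also contains a sparse subgraph which forces mixing in a robust way.

\begin{lemma}\label{lem:reservoir}
Let $n^{-1/20}\le\rho\le\eps\le1/100$ and $\delta(G)\ge(1/2+\eps)n$. There is a subgraph $Q\subseteq G$ with $\Delta(Q)\le2\rho n$ such that every graph $R$ with $\delta(R)\ge\rho n$ and $|E(Q)\setminus E(R)|\le\rho^4n^2$ is $\rho^8$-mixing.
\end{lemma}

\begin{proof}
Keep each edge of $G$ independently with probability $\rho$. If $|S|\ge\rho n$ and $|T|\ge(1-\eps)n/2$, then at least $\eps\rho n^2/4$ edges of $G$ join $S$ to $T$. By Chernoff's inequality and a union bound, with high probability $\Delta(Q)\le2\rho n$ and, for all such $S$ and $T$, at least $\rho^3n^2/8$ edges of $Q$ join $S$ to $T$. Then more than $\rho^3n^2/10$ edges of $R$ do so. It follows that whenever $|S|\ge\rho n$, more than $(1+\eps)n/2$ vertices have at least $\rho^3n/10$ $R$-neighbours in $S$.

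Apply this to $S=\pi(N_R(x))$ and to $S'=\pi^{-1}(N_R(y))$. We find $\eps n$ vertices $a_2$ such that $a_2$ has at least $\rho^3n/10$ neighbours in $S$ and $\pi(a_2)$ has at least $\rho^3n/10$ neighbours in $S'$. This gives $\eps\rho^6n^3/100\ge\rho^8n^3$ triples.
\end{proof}

\begin{lemma}\label{lem:regular}
Let $n^{-1/20}\le\eps\le1/2$, and let $t\ge1$ and $r\ge(1/2+\eps)n$ be integers. If $\Delta(G)-\delta(G)\le t$ and $\delta(G)\ge r+10t/\eps$, then $G$ has an $r$-regular spanning subgraph.
\end{lemma}

\begin{proof}
The numbers $f(v)=\Delta(G)+t-\deg_G(v)$ lie in $[t,2t]$ and have an even sum, so they are the degrees of a loopless multigraph with at most $tn$ edges. Put $s=\Delta(G)+t-r\ge10t/\eps$. We can greedily split this multigraph into $s$ matchings with at most $\eps n/2$ edges each, since an edge meets fewer than $4t$ others and at most $3t/\eps$ matchings can be full. For each of these matchings in turn, delete from $G$ a perfect matching of the vertices which it does not cover. In total, $v$ loses $s-f(v)=\deg_G(v)-r$ edges. In particular the degrees never drop below $r$, so each required matching exists by Dirac's theorem.
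\end{proof}

\subsection{Acyclic matchings}

A matching $M$ is \emph{acyclic} for a family $\cF$ of perfect matchings if $M\cup F$ contains no cycle for any $F\in\cF$. In that case $M\cup F$ is a union of paths, and their ends are exactly the vertices not covered by $M$.

For the rest of this section we assume that
\begin{quote}
$n^{-1/20}\le\beta\le1/\log^2n$, the graph $R$ is $\beta$-mixing, and $\cF$ is a family of at most $1/\beta$ edge-disjoint perfect matchings on $V$.
\end{quote}
We write $\Gamma$ for the union of the members of $\cF$, and `acyclic' refers to $\cF$.

The first lemma enlarges an acyclic matching until few vertices are uncovered. Its moves are the P\'osa-type rotations also used in \cite{GLiS}. Here they are easy to control, because among many uncovered vertices there is always one whose paths are all short.

\begin{lemma}\label{lem:augment}
Let $M$ be an acyclic matching, and let $U$ be a set of at most $\beta n/100$ vertices such that no edge of $M$ joins $U$ to $V\setminus U$. Suppose that $h$ vertices outside $U$ are uncovered. Then there is an acyclic matching $M'\subseteq M\cup R$ which has the same edges meeting $U$ as $M$, leaves at most $300\beta^{-2}$ vertices outside $U$ uncovered, and satisfies $|M'\setminus M|\le\beta^{-3}h$.
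\end{lemma}

\begin{proof}
It suffices to show that if $h>300\beta^{-2}$, then we can reduce $h$ by two using at most $\beta^{-3}$ new edges. Take disjoint sets $X,Y$ of uncovered vertices outside $U$ with $|X|=t:=\lceil200\beta^{-2}\rceil$ and $|Y|=\lceil2\beta^{-2}\rceil$. Let $\pi$ exchange the ends of each edge of $M$ and fix all other vertices. Let $S_0$ be the set of vertices with more than $1/\beta$ $R$-neighbours in $Y$, and for $j=1,2,3$ let
\[
S_j=\left\{v:\ \pi(a)\in S_{j-1}\text{ for at least }\beta n/8\text{ vertices }a\in N_R(v)\right\}.
\]

We claim that $S_3=V$. Fix $x$ and sum the mixing property over $y\in Y$. Triples with $\pi(a_3)\notin S_0$ contribute at most $n^3/\beta\le\beta n^3|Y|/2$. Hence at least $\beta n^3/2$ triples satisfy $xa_1,\pi(a_1)a_2,\pi(a_2)a_3\in E(R)$ and $\pi(a_3)\in S_0$. If $x\notin S_3$, then classifying these triples by the first $j$ with $\pi(a_j)\in S_{3-j}$ shows that there are at most $3\beta n^3/8$ of them. This proves the claim.

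Place a token of level $3$ on each vertex of $X$. We now modify the matching, keeping it acyclic, so that a token of level $j$ always sits on its own uncovered vertex of $S_j\setminus(U\cup Y)$. The permutation $\pi$ and the sets $S_j$ stay fixed.

Suppose that the token at $v$ has level $0$. For each $F\in\cF$, the path ending at $v$ has only one other end. So some $y\in N_R(v)\cap Y$ lies on none of these paths. We add the edge $vy$ and are done.

Suppose instead that all levels are positive. Each path carries at most two tokens, so there is a token, say of level $j$ at $v$, whose $|\cF|$ paths have at most $2n/\beta t\le\beta n/100$ vertices in total. Choose $a\in N_R(v)$ with $\pi(a)\in S_{j-1}$ which lies on none of these paths, is not in $U$, and was not involved in an earlier move. This is possible because there are at most $3t$ moves, each involving three vertices. If $a$ is uncovered, we add $va$ and are done. Otherwise $a\pi(a)$ is still in the matching. We replace this edge by $va$, move the token to $\pi(a)$ and lower its level by one. In both cases the new edge joins different paths, so no cycle appears.

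The process ends after adding at most $3t+1\le\beta^{-3}$ edges.
\end{proof}

The second lemma prescribes the ends of some of the paths.

\begin{lemma}\label{lem:link}
Let $|T|\le\beta^6n$. For each $F\in\cF$, let $L_F$ be a set of disjoint pairs of vertices from $\{x\in T:F(x)\notin T\}$. There is an acyclic matching $N_0\subseteq R-T$ with $|N_0|\le3|T|/\beta$ such that, for every $F\in\cF$, the two vertices of each pair in $L_F$ are joined by a path in $N_0\cup F$.
\end{lemma}

\begin{proof}
All distances are measured in $\Gamma$. We shall use at most $7|T|/\beta$ vertices, counting those of $T$. So at any time, at most $14\beta^2n$ vertices are within distance $3$ of a used vertex.

Let $T_1$ be the set of vertices at distance $1$ from $T$. Match each $v\in T_1$ to some $v'\in N_R(v)$ at distance at least $3$ from $T\cup T_1$ and from the previously chosen vertices. If $x$ lies in a pair of $L_F$ and $v=F(x)$, put $p_F(x)=F(v')$. As the members of $\cF$ are edge-disjoint, the vertices $p_F(x)$ are all distinct and have not been used before. Declare them used.

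Now take the pairs $\{x,y\}\in L_F$ one at a time, for all $F\in\cF$. Apply the mixing property with $\pi=F$, and add four edges
\[
p_F(x)a_1,\quad F(a_1)a_2,\quad F(a_2)a_3,\quad F(a_3)p_F(y)
\]
of $R$, with $a_1,a_2,a_3$ at distance at least $4$ from each other and from all used vertices. These restrictions exclude only $O(\beta^2n^3)$ triples. The resulting matching $N_0$ has the stated size and contains the required paths.

Suppose that $N_0\cup F'$ has a cycle for some $F'\in\cF$. All its vertices are covered by $N_0$. If it passes through a vertex $a_i$ or $F(a_i)$ chosen for a pair of $L_F$, then $F'=F$, since each of these two vertices has no covered $\Gamma$-neighbour except the other. But in $N_0\cup F$ they lie on a path with both ends in $T$. So the cycle uses only edges of the form $vv'$ from $N_0$. This is impossible, as $v'$ has no $\Gamma$-neighbour on such an edge.
\end{proof}

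\subsection{Switches}

A family of $4$-cycles is \emph{separated} from a set $W$ if the cycles are vertex-disjoint, avoid $W$, and no edge of $\Gamma$ joins one of their vertices to $W$ or to another of their vertices.

\begin{remark}\label{rem:squares}
If $1\le m\le\beta^8n$ and $|W|\le m$, then $R$ contains $2\lceil2m/\beta\rceil$ $4$-cycles separated from $W$. Indeed, taking $\pi$ to be the identity shows that $R$ has at least $\beta n^4$ closed walks of length $4$. When the cycles are chosen greedily, only $O(\beta^6n^4)$ of these walks are excluded at each step.
\end{remark}

\begin{proposition}\label{prop:switch}
Let $\beta^{-5}\le m\le\beta^8n$, and let $W$ be a set of even size at most $m$. Let $\cC,\cC'$ be disjoint families of $4$-cycles in $R$, with $|\cC'|\le|\cC|=\lceil2m/\beta\rceil$, whose union is separated from $W$. Let $M$ be an acyclic matching with $h$ uncovered vertices. Then there is a matching $N\subseteq M\cup R$ with the following properties.
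\begin{enumerate}
\item $N$ covers exactly the vertices which lie neither in $W$ nor on a cycle of $\cC\cup\cC'$.
\item $|N\setminus M|\le\beta^{-8}(h+m)$.
\item For every acyclic perfect matching $J$ of $W$, one can choose a perfect matching of each cycle in $\cC$ so that the following holds. Whichever perfect matchings are chosen in the cycles of $\cC'$, the union of $N$, $J$ and all the chosen edges forms a Hamilton cycle with every $F\in\cF$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{An absorbing set.} We begin with a standard absorbing argument in the style of \cite{RRS}. For any $x,y$, the mixing property gives at least $\beta^2n^4$ walks $xv_1v_2v_3v_4y$ in $R$. Choose $\lceil\beta^{-4}\log n\rceil$ quadruples $(v_1,\dots,v_4)$ independently and uniformly at random. Keep those which form a path in $R$ and have $\Gamma$-distance at least $2$ from $W$ and from the $4$-cycles; the latter condition excludes $O(\beta^6n)$ vertices. With high probability, the chosen vertices are distinct and independent in $\Gamma$. By Chernoff's inequality, with high probability every pair $x,y$ also has at least $150\beta^{-2}$ kept quadruples with $xv_1,v_4y\in E(R)$. Fix such an outcome, and let $W'$ be the set of vertices in the kept quadruples, so that $4\le|W'|\le m$.

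A quadruple can be matched by $v_1v_2,v_3v_4$, or together with $x,y$ by $xv_1,v_2v_3,v_4y$. Therefore, for every set $O\subseteq V\setminus W'$ of even size at most $300\beta^{-2}$, the graph $R$ contains a perfect matching of $O\cup W'$ in which every edge meets $W'$.

\medskip\noindent\emph{The links.} Let $T$ consist of $W$, $W'$ and the vertices of the $4$-cycles. Then $|T|\le20m/\beta\le\beta^6n$. Label each $4$-cycle once and for all as $x^1x^2x^3x^4$. We call $\{x^1x^2,x^3x^4\}$ its \emph{initial state}, and to \emph{switch} it is to replace these edges by $\{x^2x^3,x^4x^1\}$.

Fix $F\in\cF$, and let $w_1,\dots,w_t$ be the vertices $w\in W\cup W'$ with $F(w)\notin W$. They include all of $W'$, and they satisfy $F(w_j)\notin T$. Allocate $t-1$ cycles $x_j^1x_j^2x_j^3x_j^4$ of $\cC$ to $F$. Since $t\le2m$, we can do this so that no cycle is allocated to two members of $\cF$. List all the other cycles of $\cC\cup\cC'$ as $y_i^1y_i^2y_i^3y_i^4$ for $1\le i\le s$. Let $L_F$ consist of the pairs
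\begin{align*}
&\{w_j,x_j^1\}\ \ (1\le j\le t-1), && \{x_j^3,x_{j+1}^2\}\ \ (1\le j\le t-2), && \{x_{t-1}^3,w_t\},\\
&\{y_i^1,y_i^3\}\ \ (1\le i\le s), && \{y_i^4,y_{i+1}^2\}\ \ (1\le i\le s-1), && \{x_1^4,y_1^2\}.
\end{align*}
Let $N_0$ be the matching given by Lemma~\ref{lem:link}.

\medskip\noindent\emph{The matching $N$.} Let $U=T\cup V(N_0)$, so $|U|\le140m/\beta^2$. Add to $N_0$ all edges of $M$ which avoid $U$. Both $M$ and $N_0$ are acyclic, so any cycle formed with a member of $\cF$ uses an edge of $N_0$ and an added edge. In particular there are at most $|N_0|/\beta$ such cycles. Delete one added edge from each. We get an acyclic matching which contains $N_0$, avoids $T$, and leaves at most $h+\beta^{-4}m$ vertices outside $U$ uncovered.

Lemma~\ref{lem:augment} turns it into an acyclic matching $N_1\supseteq N_0$ which avoids $T$ and covers every other vertex except for a set $O$ of size at most $300\beta^{-2}$. As $n$ and $|T|$ are even, so is $|O|$. Let $J'$ be a perfect matching of $O\cup W'$ as above, and set $N=N_1\cup J'$. Properties 1 and 2 follow from the bounds just given.

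\medskip\noindent\emph{Setting the switches.} Let $J$ be given, and fix $F\in\cF$. Put every $4$-cycle in its initial state, and consider the cycles formed by the resulting perfect matching and $F$. Because of the links, the edge $x_j^1x_j^2$ lies on the same cycle as $w_j$, the edge $x_j^3x_j^4$ lies on the same cycle as $w_{j+1}$, and all vertices $y_i^a$ lie on the same cycle as $w_2$.

We claim that every cycle contains some $w_j$. Since $N_1$ is acyclic, a cycle must use an edge of a $4$-cycle, of $J'$, or of $J$. The first case was just dealt with, and in the second the cycle meets $W'$. In the third case, if the cycle contained no $w_j$, then it could never leave $W$. It would be a cycle of $J\cup F$, but $J$ is acyclic. This proves the claim.

For $j=1,\dots,t-1$ in turn, switch the $j$th cycle allocated to $F$ if its two edges currently lie on different cycles. Such a switch merges these two cycles. At the end, $w_1,\dots,w_t$ lie on a single cycle, and by the claim it is a Hamilton cycle.

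Finally, we check that the other $4$-cycles may be switched freely. Let $\Pi$ be the path from $y_i^1$ to $y_i^3$ in $N_0\cup F$. The Hamilton cycle goes from $y_i^2$ to $y_i^1$, along $\Pi$, and on to $y_i^4$. After switching $y_i^1y_i^2y_i^3y_i^4$, it goes from $y_i^2$ to $y_i^3$, backwards along $\Pi$, and on to $y_i^4$. So it is still a Hamilton cycle. Hence the choices made for different members of $\cF$ do not interfere with each other, and the states of all unallocated cycles are irrelevant.
\end{proof}

Taking $W=\emptyset$, $\cC'=\emptyset$ and $m=\beta^{-5}$, and using Remark~\ref{rem:squares}, we obtain the following.

\begin{corollary}\label{cor:one}
For every acyclic matching $M$ with $h$ uncovered vertices, there is a perfect matching $M^*\subseteq M\cup R$ with $|M^*\setminus M|\le\beta^{-14}(h+1)$ which forms a Hamilton cycle with every $F\in\cF$.
\end{corollary}

\section{Proof of Theorem~\ref{main}}

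Theorem~\ref{thm:FJS} stays true when $C_0$ is increased, so assume that $C_0\ge20$, and put $\gamma=1/(2C_0)$. Let
\[
\eps=n^{-1/C},\quad \eta=\eps^{100},\quad \kappa=\eta^{100},\quad \xi=\kappa^{100},\quad \lambda=\xi^{100},\quad \rho=\lambda^{100},\quad \beta=\rho^8,
\]
where $C$ is large enough that $\beta\ge n^{-\gamma/30}$. Let also
\[
D=\lceil1/\eps\rceil,\quad k=\lceil1/\kappa\rceil,\quad K=k^2,\quad b=\frac n{2K},\quad q_0=2\lfloor\eta b\rfloor,\quad q_1=2\lfloor\sqrt\xi\,n\rfloor,\quad q=q_0+\binom{K-1}2q_1.
\]
Note that $q=(2+o(1))\eta b$. We refer to the vertices of $P$ as \emph{colours}. In Stage 1 we describe a procedure which either aborts or outputs a $P$-perfect $1$-factorization. In Stage 2 we show that it has many different outputs.

\bigskip\noindent\textbf{Stage 1:} The procedure has six steps.

\medskip\noindent\textbf{Step 1: ordering the colours.} Every set of $s$ colours spans at most $Ds$ edges of $P$, so at least $d/2$ colours have degree at most $4D$. Among them is an independent set of size at least $d/(2D+2)$. We may therefore fix an independent set $Z$ of colours of degree at most $4D$ with
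\[
|Z|=Kq_0+\binom K3q_1\le2\eta n.
\]
Start with $Y=N_P(Z)$. As long as some colour outside $Y\cup Z$ has more than $2D$ neighbours in $Y$, add it to $Y$. If $t$ colours are added, then $2Dt\le D(|N_P(Z)|+t)$. Thus $|Y|\le8D|Z|$ at the end, and $|Y|+|Z|\le\eps^3n$. Let $X$ be the set of all other colours, and put $d_0=|X|\ge d-\eps^3n$.

Order the colours with $Y$ first, then $Z$, then $X$, using a degeneracy order within $Y$ and within $X$. The \emph{partners} of a colour are its earlier neighbours in $P$. Every colour has at most $4D$ partners, and the partners of colours in $Z$ lie in $Y$. We write $\cF_i$ for the family of factors assigned to the partners of $i$. Our task is to make each $F_i$ form a Hamilton cycle with every member of $\cF_i$.

\medskip\noindent\textbf{Step 2: the partition and the colours in $Y$.} Using Dirac's theorem, set aside a union $S$ of $\lceil\sqrt n\rceil$ edge-disjoint perfect matchings of $G$. We shall partition $V$ into \emph{blocks} $V_i=A_i\cup B_i$ for $i\in[K]$, with prescribed sizes $|A_i|=|B_i|\in\{\lfloor b\rfloor,\lceil b\rceil\}$. The blocks are grouped into $k$ \emph{classes} of $k$ blocks each. We choose the partition uniformly at random, but at first reveal only the classes.

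Construct the factors $F_y$ for $y\in Y$ in order, using only edges of $G-S$ which join different classes and are not yet used. These edges always form a graph of minimum degree at least $(1/2+\eps/2)n$, which is $\eps^2$-mixing. So Corollary~\ref{cor:one}, with $M=\emptyset$ and $\eps^2$ in place of $\beta$, provides $F_y$.

Now reveal the rest of the partition. By Lemma~\ref{lem:azuma}, applied conditionally on the classes in the case of (c), with high probability:
\begin{enumerate}
\item[(a)] every vertex has $db/n\pm n^{2/3}$ neighbours of $G-S$ in each $A_i$ and in each $B_i$;
\item[(b)] $S$ has at least $2n^{1.4}$ edges between any two blocks;
\item[(c)] every $F_y$ has at most $3\kappa b$ edges between any two blocks, and none inside a block.
\end{enumerate}
Indeed, the expectation in (b) is $(1+o(1))n^{3/2}/K^2$, and that in (c) is at most $(2+o(1))b/k$. Fix such an outcome.

\medskip\noindent\textbf{Step 3: reserving edges inside the blocks.} Put $r=q-\lambda n-\xi db/n=(2+o(1))\eta b$ and $p=rn/db$. Form $H$ by keeping, with probability $p$, each edge of $G-S$ which joins some $A_i$ to $B_i$. Form $I$ by keeping, with probability $\xi$, each edge of $G-S$ inside some $A_i$ or some $B_i$. With high probability:
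\begin{enumerate}
\item[(d)] all degrees in $H$ are $r\pm2n^{2/3}$, and all degrees in $I$ are $\xi db/n\pm2n^{2/3}$;
\item[(e)] every subgraph of $H[V_i]$ with equally many vertices in $A_i$ and $B_i$ and with minimum degree at least $(1-\eps/4)r$ has a perfect matching.
\end{enumerate}
Property (d) follows from (a) and Chernoff's inequality. For (e) we argue as in \cite{FJS}. If such a subgraph has no perfect matching, Hall's theorem gives a set $T$ on one of its sides whose neighbourhood $T'$ satisfies $|T'|<|T|$ and $|T'|\le(b+1)/2$. Since $r\ge(1/2+\eps)pb$, it follows that $e_H(T,T')\ge(1/2+\eps/2)pb|T|$. For given sets of these sizes, this has probability $\exp(-\Omega(\eps^2pb|T|))\le n^{-5|T|}$, and a union bound applies. Fix $H$ and $I$ satisfying (d) and (e).

\medskip\noindent\textbf{Step 4: preparing the colours in $Z$.} Give each $z\in Z$ a set $W_z$, so that each block is given to $q_0$ colours and each union of three blocks is given to $q_1$ colours. Every vertex then lies in exactly $q$ of the sets $W_z$.

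Split $Z$ into pairs, and treat the pairs $\{z,z'\}$ one after another. Throughout this step, the unused edges of $G-S-H-I$ form a graph of minimum degree at least $(1/2+\eps/2)n$. We apply the results of Section~2 to this graph, with $\eps^2$ in place of $\beta$, with $m=7n/K$ and with $M=\emptyset$. By Remark~\ref{rem:squares}, there are two families $\cC_z,\cC_{z'}$ of $\lceil2m/\eps^2\rceil$ $4$-cycles each, whose union is separated from $W_z\cup W_{z'}$ with respect to $\cF_z\cup\cF_{z'}$. Apply Proposition~\ref{prop:switch} with $(\cF,W,\cC,\cC')=(\cF_z,W_z,\cC_z,\cC_{z'})$ to get a matching $N_z$. Remove its edges, and apply the proposition with $z$ and $z'$ exchanged to get $N_{z'}$. Then declare $N_{z'}$ and the $4$-cycles used as well.

Let $G_Z$ be the union of all these matchings and $4$-cycles. It is $(|Z|-q)$-regular, and it has the following property.
\begin{enumerate}
\item[$(*)$] Suppose that for each $z\in Z$ we have a perfect matching $J_z$ of $W_z$ which is acyclic for $\cF_z$, and that these matchings are edge-disjoint from each other and from $G_Z$. Then $G_Z\cup\bigcup_zJ_z$ has a $1$-factorization $(F_z)_{z\in Z}$ in which $F_z$ forms a Hamilton cycle with every member of $\cF_z$.
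\end{enumerate}
Indeed, for each pair $\{z,z'\}$, the colour $z$ chooses its edges in the cycles of $\cC_z$, the colour $z'$ chooses its edges in the cycles of $\cC_{z'}$, and each takes the edges rejected by the other.

\medskip\noindent\textbf{Step 5: the colours in $X$.} The graph $G_1=G-G_Z-\bigcup_{y\in Y}F_y$ is $(d_0+q)$-regular. By (d) and the choice of $r$, all degrees in $G_2=G_1-H-I-S$ are $d_0+\lambda n\pm5n^{2/3}$. Apply Lemma~\ref{lem:reservoir} to $G_2$ to obtain $Q$, and then apply Lemma~\ref{lem:regular} with $t=\lceil3\rho n\rceil$ to obtain a $d_0$-regular graph $G'\subseteq G_2-Q$. In both lemmas we use $\eps/2$ in place of $\eps$. Everything chosen so far is fixed from now on.

Rename the colours in $X$ as $1,\dots,d_0$, in order. The \emph{input} of the procedure is an ordered $1$-factorization $(M_1,\dots,M_{d_0})$ of $G'$. For $i=1,\dots,d_0$ we do the following. Let $s_i$ be the largest number of cycles which $M_i$ forms with a member of $\cF_i$, with $s_i=0$ if $\cF_i$ is empty. If $s_1+\dots+s_i>n^{2-\gamma}$, we abort. Otherwise, we make $M_i$ acyclic for $\cF_i$ by deleting at most $4Ds_i$ edges, and apply Corollary~\ref{cor:one} to the result and the graph
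\[
R_i=\big((G_2-G')\cup M_1\cup\dots\cup M_i\big)-\big(F_1\cup\dots\cup F_{i-1}\big).
\]
This gives a perfect matching $F_i\subseteq R_i$ which forms a Hamilton cycle with every member of $\cF_i$. We make all choices by a fixed rule, so that $F_i$ depends only on $M_1,\dots,M_i$.

As long as we have not aborted,
\begin{equation}\label{eq:changes}
\sum_{j\le i}|F_j\setminus M_j|\le\beta^{-14}\left(8Dn^{2-\gamma}+n\right)\le n^{2-\gamma/2}\le\rho^4n^2.
\end{equation}
Thus $R_{i+1}$ misses at most $\rho^4n^2$ edges of $Q$. Its minimum degree is at least $\lambda n/2$, since it arises from $G_2$ by deleting $d_0-1$ perfect matchings. The same is true of $R_1$. Hence each $R_i$ is $\beta$-mixing, which justifies the use of Corollary~\ref{cor:one}.

\medskip\noindent\textbf{Step 6: completion.} Suppose that Step 5 did not abort. The graph $L=G_2-\bigcup_{i\in X}F_i$ has maximum degree at most $2\lambda n$, and $G_3=H\cup I\cup S\cup L$ is $q$-regular. By $(*)$, it remains to decompose $G_3$ into suitable matchings $J_z$. Call a matching a \emph{packet} if it has at most six edges, meets at most three blocks, covers equally many vertices of $A_i$ and $B_i$ for every $i$, and is acyclic for $\{F_y:y\in Y\}$.

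\emph{Forming packets.} We first partition into packets all edges of $G_3$ other than those joining some $A_i$ to $B_i$. Observe that if a matching with at most five edges is acyclic for $\{F_y:y\in Y\}$, then all but at most $15n$ edges of $G_3$ extend it to a larger such matching. Indeed, at most $10n$ edges meet it, and for each $y$ at most five edges close a cycle.

Since $G_3$ is regular and the blocks have even size, an even number of edges leave each block. For each pair $2\le i<j\le K$ with $e_{G_3}(V_i,V_j)$ odd, use (b) to remove an acyclic matching with three edges, one between each two of $V_1,V_i,V_j$. Afterwards every two blocks are joined by an even number of edges; for $V_1$ and $V_i$, this holds because the number of edges leaving $V_i$ is still even. At least $n^{1.4}$ edges remain between any two blocks. By the observation and Dirac's theorem, we can split them into acyclic matchings with two edges.

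Each matching formed so far covers zero or two vertices of each block. If it covers two vertices of $A_i$, add an unused edge of $I[B_i]$, keeping it acyclic, and symmetrically for $B_i$. This is possible, as there are at most $2\lambda n^2$ matchings, while $I[A_i]$ and $I[B_i]$ have at least $\xi b^2/5$ edges each. These matchings are now packets. The remaining edges lie inside blocks, and their degree sums over $A_i$ and over $B_i$ are equal. So equally many edges remain inside $A_i$ as inside $B_i$. Pair them up. By (c), these pairs are packets too.

\emph{Distributing packets.} The packets together form a graph of maximum degree at most $\xi n$. For every $z\in Z$, select each vertex independently with probability $\eps$. Call a packet \emph{eligible} for $z$ if $W_z$ is a union of three blocks containing it, all its vertices are selected for $z$, and no vertex outside the packet which is joined to it by an edge of $\cF_z$ is selected for $z$. There are at least $q_1$ colours satisfying the first condition. For each of them, independently, the other two conditions hold with probability at least $\eps^{12}(1-\eps)^{48D}\ge\eps^{13}$. So we may assume that every packet is eligible for at least $\eps^{14}\sqrt\xi\,n$ colours.

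Greedily assign each packet to a colour for which it is eligible, so that packets of the same colour are vertex-disjoint and no colour gets more than $\lceil\xi^{1/3}n\rceil$ packets. At each step at most $12\xi n+\xi^{2/3}n$ colours are ruled out, so this succeeds. By eligibility, no edge of $\cF_z$ joins two different packets assigned to $z$. Their union $J'_z$ is therefore acyclic for $\cF_z$.

\emph{Extending packets.} Take in turn the colours $z$ for which $W_z$ consists of three blocks. Call a vertex of $W_z$ \emph{special} if it is covered by $J'_z$ or lies on an edge of $\cF_z$ inside $W_z$. By (c), there are at most $\sqrt\kappa\,b$ special vertices. Also, at most $K^2q_1\le\sqrt\kappa\,b$ edges of $H$ at any vertex have been used by earlier colours. So we can greedily match the special vertices not covered by $J'_z$ to non-special vertices, using unused edges of $H$.

In each of the three blocks, the vertices still uncovered are equally divided between the two sides. The unused edges of $H$ among them form a graph of minimum degree at least $r-4\sqrt\kappa\,b\ge(1-\eps/4)r$. By (e), our matching extends to a perfect matching $J_z$ of $W_z$. If $J_z$ formed a cycle with a member of $\cF_z$, this cycle would lie in $W_z$, and all its vertices would be special. But an edge of $J_z$ with two special ends belongs to $J'_z$, which is acyclic. So $J_z$ is acyclic for $\cF_z$.

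What is left of $G_3$ is a $q_0$-regular bipartite graph on each block. By K\"onig's theorem, it splits into perfect matchings $J_z$ for the $q_0$ colours of that block. These are acyclic by (c). Now $(*)$ gives a $P$-perfect $1$-factorization of $G$.

\bigskip\noindent\textbf{Stage 2:} Put $\Phi=(d_0/e^2)^{d_0n/2}$. Since $d_0\ge(1/2+\eps/2)n$, Theorem~\ref{thm:FJS} shows that there are at least $\Phi\exp(-n^{2-2\gamma})$ inputs. We first show that few of them lead to an abort.

For such an input, set $s_i=0$ for all $i$ after the abort. Let $r_i=d_0-i+1$. Define $s'_i=s_i$ if $\min\{r_i,s_i\}\ge n^{0.9}$, and $s'_i=0$ otherwise. Then
\[
\sum_is'_i\ge n^{2-\gamma}-2n^{1.9}\ge n^{2-\gamma}/2.
\]
Fix one of the at most $n^n$ possible sequences $(s'_i)$, and choose $M_1,M_2,\dots$ in order. If the procedure reaches colour $i$, then $\cF_i$ is already determined by $M_1,\dots,M_{i-1}$. The matching $M_i$ is taken from an $r_i$-regular graph. So there are at most $e^{-s'_i}g(r_i)^{n/2}$ choices for it, by Lemma~\ref{lem:cycles} if $s'_i>0$ and by the Kahn--Lov\'asz theorem otherwise. By \eqref{eq:upper}, the number of inputs which lead to an abort is at most
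\[
n^n\cdot\exp\left(-n^{2-\gamma}/2+O(n\log^2n)\right)\Phi.
\]
This is less than half of all the inputs.

Next, we bound how often an output can repeat. Given the labelled output, the input is determined by listing each edge of $\bigcup_i(M_i\setminus F_i)$ together with its index $i$. By \eqref{eq:changes}, there are at most $\exp(3n^{2-\gamma/2}\log n)$ such lists. A $1$-factorization has $d!$ labellings. Since $d-d_0\le\eps^3n$, the number of distinct $P$-perfect $1$-factorizations of $G$ is therefore at least
\[
\Phi\exp\left(-n^{2-\gamma/3}\right)\ge\left(\frac d{e^2}\right)^{dn/2}\exp\left(-2\eps^3n^2\log n\right)\ge\left((1-\eps)\frac d{e^2}\right)^{dn/2}.
\]
This completes the proof. \qed

\section{Concluding remarks and open problems}

\begin{itemize}
\item We made no attempt to optimize $C$, but the method has a natural limit. With $D$ partners, it needs at least $D$ switches, and each switch needs a separate path for every other partner. It therefore cannot handle degeneracy much beyond $\sqrt n$. It would be very interesting to reach degeneracy $n^{1-o(1)}$.
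\item Does every sufficiently large $d$-regular graph of even order with $d\ge(1/2+\eps)n$ have a perfect $1$-factorization? A positive answer would imply Kotzig's conjecture for large $n$. Theorem~\ref{main} shows that there is no obstruction involving only a sparse set of pairs, such as the parity obstruction in Remark~\ref{rem}.
\item It remains to find the exact degree threshold in Theorem~\ref{main}, even for $P$ of bounded degree. Is $d>n/2$ enough?
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AF} N. Alon and S. Friedland, The maximum number of perfect matchings in graphs with a given degree sequence, \emph{Electron. J. Combin.} 15 (2008), N13.
\bibitem{CS} Y. Cheng and A. Sgueglia, The perfect 1-factorisation conjecture holds asymptotically, arXiv:2607.09459.
\bibitem{CKLOT} B. Csaba, D. K\"uhn, A. Lo, D. Osthus and A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, \emph{Mem. Amer. Math. Soc.} 244 (2016), no.~1154.
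\bibitem{FJS} A. Ferber, V. Jain and B. Sudakov, Number of 1-factorizations of regular high-degree graphs, \emph{Combinatorica} 40 (2020).
\bibitem{GLS} R. Glebov, Z. Luria and B. Sudakov, The number of Hamiltonian decompositions of regular graphs, \emph{Israel J. Math.} 222 (2017).
\bibitem{GLiS} S. Glock, L. Lichev and A. Sgueglia, A hitting-time version of Kotzig's conjecture in random graphs, arXiv:2611.02128.
\bibitem{GS} S. Glock and A. Sgueglia, On Kotzig's conjecture in random graphs, arXiv:2510.01949.
\bibitem{Kotzig} A. Kotzig, Hamilton graphs and Hamilton circuits, in \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, Prague, 1964.
\bibitem{KK} R. Kr\'alovi\v c and R. Kr\'alovi\v c, On semi-perfect 1-factorizations, in \emph{Structural Information and Communication Complexity (SIROCCO 2005)}, Springer, 2005.
\bibitem{KO1} D. K\"uhn and D. Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.} 237 (2013).
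\bibitem{KO2} D. K\"uhn and D. Osthus, Hamilton decompositions of regular expanders: applications, \emph{J. Combin. Theory Ser. B} 104 (2014).
\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 1989.
\bibitem{PR} L. Perkovic and B. Reed, Edge coloring regular graphs of high degree, \emph{Discrete Math.} 165/166 (1997).
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006).
\bibitem{Rosa} A. Rosa, Perfect 1-factorizations, \emph{Math. Slovaca} 69 (2019).
\end{thebibliography}

\end{document}
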